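\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
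\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[The exact decay rate of critical points]{The exact decay rate of critical points in the SSH model of polyacetylene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how stationary states of the infinite SSH chain approach a dimerized state. Every non-trivial homoclinic or heteroclinic critical point has a purely exponential tail with non-zero amplitude, and the rate is the unique root of an explicit equation. No summability assumption is needed. The result holds for every rigidity, and at every temperature for which the chain dimerizes. It follows from two-sided bounds which are uniform over all critical points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives the exact asymptotic behaviour of critical points of the Su--Schrieffer--Heeger (SSH) energy~\cite{SSH79}. In this model, a polyacetylene molecule is described by the hopping amplitudes $\bt=(t_n)$ between consecutive carbon atoms. Kennedy and Lieb~\cite{KL87} (see also~\cite{LN95}) showed that a long closed chain of even length has two ground states, both dimerized. In the limit of an infinite chain they read
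\begin{equation}\label{eq:dimerized}
t_n^\pm = W\pm(-1)^n\delta, \qquad 0<\delta<W .
\end{equation}
A configuration which approaches $\bt^+$ at $+\infty$ is called \textbf{homoclinic} if it also approaches $\bt^+$ at $-\infty$, and \textbf{heteroclinic} if it approaches $\bt^-$ there. Heteroclinic critical points, or \emph{kinks}, were constructed by Garcia Arroyo and S\'er\'e~\cite{GS12}.

\medskip

The closest earlier work, and the only rigorous decay result that we know of, is by Gontier, Kouande and S\'er\'e~\cite[Theorem~2.4]{GKS25}. They consider a homoclinic or heteroclinic critical point at zero temperature, \emph{assume} that $\sum_{n\ge1}(t_n-t_n^+)^2<\infty$, and obtain $|t_n-t_n^+|\le C\re^{-\alpha n}$ for some small, unspecified $\alpha>0$. They conjecture that exponential decay is optimal, by analogy with the continuum model of Takayama, Lin-Liu and Maki~\cite{TLM80}. In that model the kink is a hyperbolic tangent, and its tail decays like the square of the electronic zero mode. On the lattice, this square decays at the rate
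\[
\Lambda:=\log\frac{W+\delta}{W-\delta}.
\]

\medskip

We remove the summability assumption, prove the conjecture, and compute the rate. Every homoclinic or heteroclinic critical point $\bt\neq\bt^+$ satisfies
\[
t_n-t_n^+=c\,\big(\beta-(-1)^n\big)\,\re^{-\kappa n}+O(\re^{-\Lambda n}) \qquad (n\to+\infty),
\]
where $c>0$, and where $\kappa$ and $\beta\in(0,1)$ are explicit and do not depend on $\bt$. We always have $\Lambda/2<\kappa<\Lambda$. The tail is therefore strictly longer than the continuum model suggests, although $\kappa/\Lambda\to1$ for very rigid chains at zero temperature.

In fact, we need not assume that $\bt$ converges, nor anything about its behaviour at $-\infty$. We also bound \emph{every} critical point from above and from below in terms of the distance to its nearest defect. All this holds as well in the positive temperature model of~\cite{GKS23}, for which we prove that kinks exist. We do not address the existence of non-trivial homoclinic critical points.

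\medskip

The main tool is a comparison principle: after multiplication by $(-1)^n$, the Euler--Lagrange equation preserves order. We read this off from the classical integral formula for bond orders of Coulson and Longuet-Higgins~\cite{Cou40,CLH47}. The signs involved are those of the correlations in the one-dimensional monomer--dimer model of Heilmann and Lieb~\cite{HL72}. Monotone iteration is a standard technique~\cite{Ama76}, and so is the use of a characteristic root to describe the tails of positive solutions of convolution equations~\cite{DK78,CC04}. From~\cite{GKS25} we borrow the second order expansion of the resolvent and the use of truncated exponential weights.

\section{Critical points of the infinite chain, and main results}

\subsection{The model}

To a bounded sequence $\bt:\Z\to\R$ we associate the self-adjoint operator $T$ on $\ell^2(\Z)$ whose only non-zero entries are $T_{n,n+1}=T_{n+1,n}=t_n$. Let $\mu>0$ be the rigidity and $\theta\ge0$ the temperature. At $\theta=0$, the energy is formally $\frac\mu2\sum_n(t_n-1)^2-\Tr|T|$. For $\theta>0$, one replaces $|T|$ by $2\theta\log(2\cosh(T/2\theta))$, see~\cite{GKS23}. We set
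\[
f_0(x):=\sgn(x), \qquad f_\theta(x):=\tanh(x/2\theta)\quad(\theta>0), \qquad S_n(\bt):=f_\theta(T)_{n,n+1},
\]
with $\sgn(0)=0$.

\begin{definition}
A critical point is a bounded sequence $\bt$ of positive numbers such that
\begin{equation}\label{eq:EL}
\forall n\in\Z,\qquad \boxed{\ \mu(t_n-1)=2S_n(\bt).\ }
\end{equation}
\end{definition}

Conjugation by $(-1)^n$ changes $T$ into $-T$. Hence, at $\theta=0$, we have $S_n(\bt)=-2\Gamma_{n,n+1}$, where $\Gamma$ is the negative spectral projector of $T$, and~\eqref{eq:EL} is the equation studied in~\cite{GKS25}.

\medskip

Throughout, we assume that $(\mu,\theta)$ is in the \textbf{dimerized phase}, meaning that there is a critical point $\bt^+$ of the form~\eqref{eq:dimerized}. It is then unique (Section~\ref{ssec:periodic}). This assumption holds for all $\mu>0$ when $\theta=0$~\cite{KL87,GKS25}, and more generally when $\theta$ is below the critical temperature $\theta_c(\mu)>0$ of~\cite{GKS23}. When it fails, there is only one critical point (Remark~\ref{rem:uniform}). We write
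\[
a:=W+\delta,\qquad b:=W-\delta,\qquad \Lambda=\log(a/b),\qquad \omega:=\frac{\mu\delta}{ab}.
\]
Constants may always depend on $\mu$ and $\theta$.

\subsection{The decay rate}

We treat all temperatures at once by writing
\begin{equation}\label{eq:nu}
f_\theta(x)=\int_0^\infty\frac{x}{x^2+y^2}\,\rd\nu(y),
\end{equation}
where $\rd\nu=\frac2\pi\rd y$ if $\theta=0$, and where $\nu$ gives the mass $4\theta$ to each of the points $\pi\theta,3\pi\theta,5\pi\theta,\dots$ if $\theta>0$. For $y>0$, we define $D=D(y)$ and $\rho=\rho(y)\in(0,\re^{-\Lambda})$ by
\begin{equation}\label{eq:Drho}
D:=\sqrt{(y^2+4W^2)(y^2+4\delta^2)},\qquad \rho+\frac1\rho=\frac{y^2+a^2+b^2}{ab}.
\end{equation}
For $x\in\C$ with $|x|\le\cosh\Lambda=\frac{a^2+b^2}{2ab}$, we set
\begin{equation}\label{eq:F}
F(x):=\mu\Big(2-\frac W{ab}\Big)-4\int_0^\infty\frac{y^2}{y^2+a^2+b^2-2abx}\,\frac{\rd\nu(y)}{D(y)} .
\end{equation}

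\begin{proposition}\label{prop:kappa}
The equation
\begin{equation}\label{eq:kappa}
\boxed{\ F(\cosh\kappa)\,F(-\cosh\kappa)=\omega^2\ }
\end{equation}
has a unique solution $\kappa\in[0,\Lambda]$. It satisfies
\[
\frac{W^2}{W^2-\delta^2}<\cosh\kappa<\frac{W^2+\delta^2}{W^2-\delta^2},\qquad\text{hence}\qquad \frac\Lambda2<\kappa<\Lambda,
\]
and $\beta:=\omega/F(-\cosh\kappa)$ belongs to $(0,1)$. If $\theta=0$ and $\mu\to\infty$, then $\delta\le1/\mu$ and
\[
\Lambda\sim2\delta,\qquad \Lambda-\kappa\sim\mu^2\delta^5,\qquad \beta\sim\delta .
\]
\end{proposition}

The proof is in Section~\ref{ssec:kappa}.

\subsection{Main results}

\begin{theorem}[Exact asymptotics]\label{th:main}
Let $\bt\neq\bt^+$ be a critical point such that
\begin{equation}\label{eq:hyp}
\liminf_{n\to+\infty}\,(-1)^n(t_n-t_{n+1})>0 .
\end{equation}
Then there is $c>0$ such that, as $n\to+\infty$,
\[
t_n-t_n^+=c\,\big(\beta-(-1)^n\big)\,\re^{-\kappa n}+O(\re^{-\Lambda n}).
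\]
\end{theorem}

Condition~\eqref{eq:hyp} holds as soon as $t_n-t_n^+\to0$ at $+\infty$. So it is necessary for the conclusion, and it is automatic for homoclinic and heteroclinic critical points. The symmetries $n\mapsto-n$ and $n\mapsto n+1$ give the corresponding statements at $-\infty$ and for $\bt^-$. The number $\beta$ is the ratio between the non-alternating and the alternating parts of the tail. Its equivalent $\beta\sim\delta$ agrees with a formal computation of Maki, recalled in~\cite[Eq.~(2.24)]{Shi95}.

\medskip

Our second theorem applies to all critical points, including those with infinitely many kinks. For $0<\varepsilon<2\delta$, we define the set of \emph{defects} of $\bt$, relative to $\bt^+$, by
\[
\sD_\varepsilon(\bt):=\{m\in\Z,\ (-1)^m(t_m-t_{m+1})\le\varepsilon\}.
\]

\begin{theorem}[Uniform bounds]\label{th:uniform}
There are constants $C$, and $C_\varepsilon$ for $0<\varepsilon<2\delta$, such that every critical point $\bt$ satisfies the following, for all $n,m\in\Z$.
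\begin{enumerate}
\item[(i)] $W-\delta\le t_n\le W+\delta$.
\item[(ii)] (Harnack inequality) $|t_n-t_n^+|\ge C^{-1}\re^{-\kappa|n-m|}\,|t_m-t_m^+|$.
\item[(iii)] With $d(n):=\dist(n,\sD_\varepsilon(\bt))\in[0,\infty]$,
\[
C_\varepsilon^{-1}\re^{-\kappa d(n)}\le|t_n-t_n^+|\le C_\varepsilon\,\re^{-\kappa d(n)} .
\]
\end{enumerate}
\end{theorem}

At $\theta=0$, Theorem~\ref{th:main} applies to the kink of~\cite{GS12}. The next result, proved in Section~\ref{sec:kinks}, provides kinks in the rest of the dimerized phase.

\begin{proposition}\label{prop:kink}
If $\theta>0$, there is a heteroclinic critical point with $t_{-1-n}=t_n$ for all $n$.
\end{proposition}

\subsection{Strategy of the proof}\label{ssec:strategy}

We now state four lemmas, and deduce both theorems from them. We order the configurations by
\[
\bs\preceq\bt\iff\forall n\in\Z,\quad(-1)^ns_n\le(-1)^nt_n,
\]
and we equip $\cB:=[1,1+2/\mu]^\Z$ with the topology of pointwise convergence, for which it is compact. The first two lemmas are proved in Section~\ref{sec:monotone}.

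\begin{lemma}\label{lem:monotone}
For bounded non-negative sequences, we have $0\le S_n\le1$, and
\[
\bs\preceq\bt\implies\forall n\in\Z,\quad(-1)^ns_nS_n(\bs)\le(-1)^nt_nS_n(\bt).
\]
Each $S_n$ is continuous on $\cB$. In particular, the critical points form a closed subset of $\cB$.
\end{lemma}

\begin{lemma}\label{lem:Liouville}
Every critical point satisfies $\bt^-\preceq\bt\preceq\bt^+$. If moreover $\inf_{n\in\Z}(-1)^n(t_n-t_{n+1})>0$, then $\bt=\bt^+$.
\end{lemma}

Next, we expand~\eqref{eq:EL} around $\bt^+$. We introduce the operator
\begin{equation}\label{eq:L}
(\sL\bw)_n:=\mu\Big(2-\frac1{t_n^+}\Big)w_n-\sum_{m\in\Z}k_{n-m}w_m,\qquad k_n:=4\int_0^\infty\frac{y^2\rho^{|n|}}{D^2}\,\rd\nu>0 .
\end{equation}
The last two lemmas are proved in Section~\ref{sec:linear}. In the first one, $\bw$ need not be small and $T$ need not have a spectral gap.

\begin{lemma}\label{lem:expansion}
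There is $C\ge0$ such that, for every bounded real sequence $\bw$, the configuration $t_n:=t_n^+-(-1)^nw_n$ satisfies
\begin{equation}\label{eq:expansion}
(-1)^n\big(2S_n(\bt)-\mu(t_n-1)\big)=(\sL\bw)_n-Q_n(\bw),
\end{equation}
with
\begin{equation}\label{eq:Q}
|Q_n(\bw)|\le C\Big(\sum_{m\in\Z}\re^{-\Lambda|n-m|/2}|w_m|\Big)^2 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:Green}
The operator $\sL$ is invertible on $\ell^\infty(\Z)$, and its inverse is given by a matrix $\cG$ with
\begin{equation}\label{eq:Gbounds}
C^{-1}\re^{-\kappa|n-m|}\le\cG_{n,m}\le C\re^{-\kappa|n-m|}.
\end{equation}
In addition, there are $c_0>0$ and a summable sequence $(r_j)_{j\ge0}$ such that, with $\phi_n:=1-(-1)^n\beta$,
\begin{equation}\label{eq:Gasympt}
\big|\cG_{n,m}-c_0\,\phi_n\phi_m\,\re^{-\kappa|n-m|}\big|\le r_{|n-m|}\,\re^{-\Lambda|n-m|}.
\end{equation}
\end{lemma}

We will often use the elementary bound
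\begin{equation}\label{eq:conv}
\sum_{j\in\Z}\re^{-p|n-j|}\re^{-q|j-m|}\le C_{p,q}\,\re^{-\min\{p,q\}|n-m|}\qquad(p,q>0,\ p\ne q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Let $\bt$ be a critical point and $w_n:=(-1)^n(t_n^+-t_n)$. Lemma~\ref{lem:Liouville} gives (i), that is $0\le w_n\le2\delta$. By Lemmas~\ref{lem:expansion} and~\ref{lem:Green},
\begin{equation}\label{eq:wGQ}
\bw=\cG\,Q(\bw).
\end{equation}
None of the constants below depends on $\bt$.

\medskip

\emph{Step 1: the Harnack inequality.} Fix $m\in\Z$ and set $h_n:=\re^{-\Lambda|n-m|}$. Since $\kappa<\Lambda$, we have $0\le(\cG h)_n\le C_1\cG_{n,m}$, with $C_1$ independent of $n$ and $m$. The barrier
\[
\psi_n:=\cG_{n,m}-\frac1{2C_1}(\cG h)_n
\]
therefore satisfies $\frac12\cG_{n,m}\le\psi_n\le\cG_{n,m}$, and $(\sL\psi)_n=-h_n/(2C_1)$ for $n\ne m$. Since $\kappa>\Lambda/2$, the bounds~\eqref{eq:Q} and~\eqref{eq:conv} give a constant $C_2$ such that, for all $\eta\ge0$,
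\[
0\le\bv\le\eta\psi\implies|Q_n(\bv)|\le C_2\eta^2h_n .
\]
We choose
\[
\eta:=\min\Big\{\frac1{2C_1C_2},\frac{w_m}{\psi_m}\Big\},\qquad v_n:=\min\{w_n,\eta\psi_n\},\qquad\bz:=\eta\psi-\bv\ge0,
\]
and we claim that $\sL\bz\le0$. At a site where $z_n=0$, this follows from the positivity of $k$. At a site where $z_n>0$, we have $n\ne m$ and $v_n=w_n$. The configuration $s_j:=t_j^+-(-1)^jv_j$ then satisfies $\bt\preceq\bs$ and $s_n=t_n$, so Lemma~\ref{lem:monotone} gives
\[
(\sL\bv)_n-Q_n(\bv)=(-1)^n\big(2S_n(\bs)-\mu(s_n-1)\big)\ge(-1)^n\big(2S_n(\bt)-\mu(t_n-1)\big)=0 .
\]
Hence $(\sL\bz)_n\le-\eta h_n/(2C_1)+C_2\eta^2h_n\le0$, as claimed. As $\cG$ has positive entries, we get $\bz\le0$, that is $\bw\ge\eta\psi$. Finally, $w_m\le2\delta$ implies $\eta\ge C^{-1}w_m$, and (ii) follows.

\medskip

\emph{Step 2: the lower bound in (iii).} If $\sD_\varepsilon(\bt)$ is empty, then $\bt=\bt^+$ by Lemma~\ref{lem:Liouville}, and (iii) is trivial. We assume from now on that it is not. Since
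\[
(-1)^m(t_m-t_{m+1})=2\delta-w_m-w_{m+1},
\]
we have $w_m+w_{m+1}\ge2\delta-\varepsilon$ for $m\in\sD_\varepsilon(\bt)$. The lower bound now follows from (ii).

\medskip

\emph{Step 3: smallness far from the defects.} For every $\varepsilon_0>0$, there is $R=R(\varepsilon,\varepsilon_0)$ such that $d(n)>R$ implies $w_n\le\varepsilon_0$. Otherwise, after translations by even integers, we find a sequence of critical points with $d(0)\to\infty$ and $\max\{w_0,w_1\}>\varepsilon_0$. A limit point of this sequence in $\cB$ is a critical point, different from $\bt^+$, with $(-1)^n(t_n-t_{n+1})\ge\varepsilon$ for all $n$. This contradicts Lemma~\ref{lem:Liouville}.

\medskip

\emph{Step 4: the upper bound in (iii).} Fix $\gamma\in(\kappa,\Lambda)$. By~\eqref{eq:Q} and the Cauchy--Schwarz inequality, $|Q_n(\bw)|\le C\sum_m\re^{-\gamma|n-m|}w_m^2$. So~\eqref{eq:wGQ} and~\eqref{eq:conv} give
\begin{equation}\label{eq:quadratic}
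w_n\le C\sum_{m\in\Z}\re^{-\kappa|n-m|}w_m^2 .
\end{equation}
For $N\ge0$, let $\sigma_n:=\exp(\frac23\kappa\min\{d(n),N\})$ and $M_N:=\sup_n\sigma_nw_n<\infty$. Using $\sigma_n\le\re^{\frac23\kappa|n-m|}\sigma_m$ in~\eqref{eq:quadratic}, and then Step~3, we get
\[
M_N\le C_3\sup_m\sigma_mw_m^2\le C_3\big(4\delta^2\re^{\kappa R}+\varepsilon_0M_N\big),
\]
where $C_3$ only depends on $\mu$ and $\theta$. With $\varepsilon_0:=1/(2C_3)$, this bounds $M_N$ independently of $N$. Letting $N\to\infty$, we obtain
\[
w_m^2\le C_\varepsilon\,\re^{-\frac43\kappa d(m)}\le C_\varepsilon\sum_{j\in\sD_\varepsilon(\bt)}\re^{-\frac43\kappa|m-j|}.
\]
We insert this in~\eqref{eq:quadratic} and use~\eqref{eq:conv} once more. This gives
\[
w_n\le C_\varepsilon'\sum_{j\in\sD_\varepsilon(\bt)}\re^{-\kappa|n-j|}\le C_\varepsilon''\,\re^{-\kappa d(n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
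By~\eqref{eq:hyp}, the set $\sD_\varepsilon(\bt)$ is bounded from above for $\varepsilon$ small enough. It is not empty, because $\bt\ne\bt^+$. So Theorem~\ref{th:uniform} gives, with a constant which now depends on $\bt$,
\begin{equation}\label{eq:twosided}
\forall n\ge0,\qquad C^{-1}\re^{-\kappa n}\le w_n\le C\re^{-\kappa n}.
\end{equation}
As $\kappa>\Lambda/2$, we deduce from~\eqref{eq:Q} that $Q_m:=Q_m(\bw)$ satisfies $|Q_m|\le C\min\{1,\re^{-\Lambda m}\}$ for all $m\in\Z$. We insert~\eqref{eq:Gasympt} in~\eqref{eq:wGQ}. The remainder contributes at most
\[
C\sum_mr_{|n-m|}\,\re^{-\Lambda|n-m|}\re^{-\Lambda m}=O(\re^{-\Lambda n}).
\]
In the main term, replacing $\re^{-\kappa|n-m|}$ by $\re^{-\kappa(n-m)}$ costs at most $C\sum_{m>n}\re^{\kappa(m-n)}\re^{-\Lambda m}=O(\re^{-\Lambda n})$. Thus
\[
w_n=c\,\phi_n\,\re^{-\kappa n}+O(\re^{-\Lambda n}),\qquad\text{with}\quad c:=c_0\sum_{m\in\Z}\phi_m\,\re^{\kappa m}Q_m ,
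\]
and the series converges absolutely. Since $\kappa<\Lambda$, the lower bound in~\eqref{eq:twosided} forces $c>0$. We conclude with $t_n-t_n^+=-(-1)^nw_n$.
\end{proof}

\section{Monotonicity of the Euler--Lagrange equation}\label{sec:monotone}

For $y>0$, we write $G=G(y):=(T-\ri y)^{-1}=(T+\ri y)(T^2+y^2)^{-1}$. This is a complex symmetric matrix with $\|G\|_{\rm op}\le1/y$. The operator $T^2$ only couples sites of the same parity, so $G_{j,k}=(T(T^2+y^2)^{-1})_{j,k}$ when $j-k$ is odd. The spectral measure of $T$ associated with two basis vectors has total variation at most $1$, and $|f_\theta|\le1$. Therefore~\eqref{eq:nu} and Fubini's theorem give, for every bounded real $\bt$,
\begin{equation}\label{eq:Coulson}
S_n(\bt)=\int_0^\infty G_{n,n+1}\,\rd\nu,\qquad\text{and}\qquad\int_0^\infty|G_{j,k}|\,\rd\nu\le1\quad\text{if $j-k$ is odd}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:monotone}}

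Consider the restrictions of $T$ to the half-lines $(-\infty,n]$ and $[n,\infty)$. By the same parity argument, the $(n,n)$ entries of their resolvents at $\ri y$ have the form $\ri/L_n$ and $\ri/R_n$, with $L_n,R_n>0$. The Schur complement formula gives
\begin{equation}\label{eq:LR}
L_{n+1}=y+\frac{t_n^2}{L_n},\qquad R_n=y+\frac{t_n^2}{R_{n+1}}.
\end{equation}
It also shows that the block of $G$ on the sites $\{n,n+1\}$ is the inverse of $\left(\begin{smallmatrix}-\ri L_n&t_n\\t_n&-\ri R_{n+1}\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:S}
S_n(\bt)=\int_0^\infty\frac{t_n}{t_n^2+L_nR_{n+1}}\,\rd\nu .
\end{equation}
With~\eqref{eq:Coulson}, this proves that $0\le S_n\le1$ for non-negative sequences. In particular, critical points belong to $\cB$.

Pointwise convergence of uniformly bounded sequences implies strong convergence of the corresponding operators and of their resolvents, hence convergence of $L_n$ and $R_n$. Since $L_nR_{n+1}\ge y^2$, the continuity of $S_n$ on $\cB$ follows by dominated convergence. It also follows that $L_n$ is the limit of the finite continued fractions obtained from~\eqref{eq:LR} by setting $t_m=0$ for $m<-N$, and similarly for $R_n$.

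These continued fractions show that $L_n$, which only depends on $(t_m)_{m<n}$, is non-decreasing in $t_{n-1},t_{n-3},\dots$ and non-increasing in $t_{n-2},t_{n-4},\dots$. Likewise $R_{n+1}$, which only depends on $(t_m)_{m>n}$, is non-decreasing in $t_{n+1},t_{n+3},\dots$ and non-increasing in $t_{n+2},t_{n+4},\dots$. So $t_n^2/(t_n^2+L_nR_{n+1})$ is non-decreasing in the $t_m$ with $m-n$ even, including $m=n$, and non-increasing in the others. Integrating in $y$ concludes the proof.\qed

\subsection{Two-periodic configurations}\label{ssec:periodic}

In this subsection, $t_n=\sqrt X+(-1)^n\sqrt Y$ with $X>Y\ge0$. We set
\[
P:=\sqrt{y^2+4X},\qquad M:=\sqrt{y^2+4Y},\qquad D:=PM,\qquad\rho:=\frac{P-M}{P+M},
\]
so that
\[
t_0t_1(\rho^{-1}+\rho)=y^2+t_0^2+t_1^2,\qquad t_0t_1(\rho^{-1}-\rho)=D .
\]
For $\bt=\bt^+$, we recover~\eqref{eq:Drho}. On each sublattice, $T^2+y^2$ is tridiagonal with constant entries $y^2+t_0^2+t_1^2$ and $t_0t_1$. Its inverse has the entries $(-\rho)^{|n-m|/2}/D$ for $n-m$ even. Therefore, for $j\ge0$,
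\begin{equation}\label{eq:Gper}
G_{n,n+2j}=\frac{\ri y}{D}(-\rho)^j,\qquad G_{n,n+2j+1}=g_n(-\rho)^j,\qquad\text{with}\quad g_n:=\frac{t_n-\rho\,t_{n+1}}{D}.
\end{equation}

On $(0,\infty)\times[0,\infty)$, consider the function
\[
e(X,Y):=\mu\big(X-2\sqrt X+Y\big)-2\int_0^\infty\log\frac{P+M}{2\sqrt{1+y^2}}\,\rd\nu .
\]
It is strictly convex, because $P+M$ is strictly concave in $(X,Y)$. This is a variant of the convexity argument of~\cite{KL87}. For $Y>0$, and also for $Y=0$ if $\theta>0$, we have
\begin{equation}\label{eq:grad}
\partial_Xe=\mu\Big(1-\frac1{\sqrt X}\Big)-2\int_0^\infty\frac{1-\rho}D\,\rd\nu,\qquad\partial_Ye=\mu-2\int_0^\infty\frac{1+\rho}D\,\rd\nu .
\end{equation}
Since $S_n=\int g_n\,\rd\nu$, we obtain
\begin{equation}\label{eq:ELper}
\mu(t_n-1)-2S_n(\bt)=\sqrt X\,\partial_Xe+(-1)^n\sqrt Y\,\partial_Ye .
\end{equation}
So a $2$-periodic configuration with $t_0>t_1$ is critical if and only if $\nabla e(X,Y)=0$. By strict convexity, $\bt^+$ is the only one, and $(W^2,\delta^2)$ is the unique minimizer of $e$. Adding and subtracting the two equations $\nabla e=0$, we find that, for $\bt^+$,
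\begin{equation}\label{eq:gap}
4\int_0^\infty\frac{\rd\nu}D=\mu\Big(2-\frac1W\Big),\qquad4\int_0^\infty\frac{\rho\,\rd\nu}D=\frac\mu W .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:Liouville}}\label{ssec:Liouville}

For $\bt\in\cB$, let $\Phi(\bt)_n$ be the solution $s\ge1$ of
\[
\mu s(s-1)=2t_nS_n(\bt).
\]
By Lemma~\ref{lem:monotone}, $\Phi$ maps $\cB$ continuously into itself and preserves $\preceq$. It commutes with translations, and its fixed points are the critical points.

\medskip

\emph{Step 1: the a priori bound.} The set $\cB$ has a greatest element for $\preceq$, which is $2$-periodic. Its iterates under $\Phi$ decrease to a $2$-periodic critical point $\bt^{\max}$, which dominates all critical points. In particular $t_0^{\max}\ge a>b\ge t_1^{\max}$, so $\bt^{\max}=\bt^+$ by uniqueness. The translation by one site reverses the order, so we also have $\bt\succeq\bt^-$ for every critical point $\bt$.

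\medskip

\emph{Step 2: even bonds dominate odd bonds.} Let $\bt$ be a critical point with $(-1)^n(t_n-t_{n+1})\ge\varepsilon>0$ for all $n$. Set $A:=\inf_nt_{2n}$ and $B:=\sup_nt_{2n+1}$. We claim that $A>B$.

The function $\ell(s):=\frac12(y+\sqrt{y^2+4s^2})$ is increasing in $s\ge0$, and satisfies $\ell(s)=y+s^2/\ell(s)$. If $n$ is even and $L_n\le\ell(t_n)$, then~\eqref{eq:LR} gives successively
\[
L_{n+1}\ge\ell(t_n)\ge\ell(t_{n+1}),\qquad L_{n+2}\le\ell(t_{n+1})\le\ell(t_{n+2}).
\]
We start this induction from a truncated fraction, for which $L_{-2N}=y\le\ell(t_{-2N})$, and let $N\to\infty$. We obtain $L_n\le\ell(t_{n-1})$ for $n$ even and $L_n\ge\ell(t_{n-1})$ for $n$ odd. By reflection, the same inequalities hold between $R_{n+1}$ and $\ell(t_{n+1})$. Hence
\[
L_nR_{n+1}\le\ell(t_n-\varepsilon)^2\quad(n\text{ even}),\qquad L_nR_{n+1}\ge\ell(t_n+\varepsilon)^2\quad(n\text{ odd}).
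\]
The function
\[
J(t,s):=\mu\Big(1-\frac1t\Big)-2\int_0^\infty\frac{\rd\nu}{t^2+\ell(s)^2}
\]
is continuous, and strictly increasing in each variable. Dividing~\eqref{eq:EL} by $t_n$ and using~\eqref{eq:S}, we get $J(t_n,t_n-\varepsilon)\ge0$ for $n$ even and $J(t_n,t_n+\varepsilon)\le0$ for $n$ odd. Thus $J(A,A-\varepsilon)\ge0\ge J(B,B+\varepsilon)$, which is impossible if $A\le B$.

\medskip

\emph{Step 3: conclusion.} Let $\bs$ be the $2$-periodic configuration with $s_0=A$ and $s_1=B$, and write $s_n=W'+(-1)^n\delta'$ with $\delta'>0$. It is the greatest $2$-periodic configuration below $\bt$. As $\Phi(\bs)$ is $2$-periodic and $\Phi(\bs)\preceq\Phi(\bt)=\bt$, we have $\Phi(\bs)\preceq\bs$. By~\eqref{eq:ELper}, this means that, at the point $(W'^2,\delta'^2)$,
\[
\delta'\,\partial_Ye\ge W'\,|\partial_Xe| .
\]
Step~1 gives $A\le a$ and $B\ge b$, hence $|W'-W|\le\delta-\delta'$ and $\delta'/W'\le\delta/W$. Therefore
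\begin{align*}
(W'^2-W^2)\,\partial_Xe+(\delta'^2-\delta^2)\,\partial_Ye
&\le(\delta-\delta')\Big(\frac{\delta'}{W'}(W+W')-(\delta+\delta')\Big)\partial_Ye\\
&=(\delta-\delta')\,\frac{\delta'W-\delta W'}{W'}\,\partial_Ye\le0 .
\end{align*}
Since $e$ is strictly convex with $\nabla e(W^2,\delta^2)=0$, this forces $(W',\delta')=(W,\delta)$. So $\bt^+=\bs\preceq\bt\preceq\bt^+$.\qed

\begin{remark}\label{rem:uniform}
The construction of $\bt^{\max}$ is valid for all $(\mu,\theta)$. Outside the dimerized phase, $\bt^{\max}$ must be constant. By translation it is then also the smallest critical point, so it is the only one.
\end{remark}

\section{The linearization at the dimerized configuration}\label{sec:linear}

In this section, $D$, $\rho$ and $g_n$ refer to $\bt^+$, and $G^+:=(T^+-\ri y)^{-1}$.

\subsection{Proof of Lemma~\ref{lem:expansion}}\label{ssec:expansion}

Let $u_n:=t_n-t_n^+=-(-1)^nw_n$ and $U:=T-T^+$. We start from
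\begin{equation}\label{eq:resolvent}
G=G^+-G^+UG^++G^+UGUG^+ .
\end{equation}

\emph{The linear term.} We have $(G^+UG^+)_{n,n+1}=\sum_mc_{n,m}u_m$, with
\[
c_{n,m}=c_{m,n}=G^+_{n,m}G^+_{n+1,m+1}+G^+_{n,m+1}G^+_{n+1,m}.
\]
The relations $ab(\rho^{-1}+\rho)=y^2+a^2+b^2$ and $ab(\rho^{-1}-\rho)=D$ give
\[
g_ng_{n+1}=\frac{\rho y^2}{D^2},\qquad\frac1{t_n^+}-g_n=\frac{g_{n+1}}\rho,\qquad\text{hence}\qquad g_n^2=\frac{g_n}{t_n^+}-\frac{y^2}{D^2}.
\]
By~\eqref{eq:Gper}, for $m>n$, each of the two products in $c_{n,m}$ equals $-y^2(-\rho)^{m-n}/D^2$. On the diagonal, $c_{n,n}=g_n^2-y^2/D^2$. Altogether,
\[
(G^+UG^+)_{n,n+1}=\frac{g_n}{t_n^+}\,u_n-\frac{2y^2}{D^2}\sum_{m\in\Z}(-\rho)^{|n-m|}u_m .
\]
We integrate~\eqref{eq:resolvent} against $2\,\rd\nu$, and use that $2\int g_n\,\rd\nu=2S_n(\bt^+)=\mu(t_n^+-1)$. This gives
\[
2S_n(\bt)-\mu(t_n-1)=-\mu\Big(2-\frac1{t_n^+}\Big)u_n+\sum_m(-1)^{n-m}k_{n-m}u_m+2\int_0^\infty(G^+UGUG^+)_{n,n+1}\,\rd\nu .
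\]
This is~\eqref{eq:expansion}, with $Q_n(\bw)=-2(-1)^n\int(G^+UGUG^+)_{n,n+1}\,\rd\nu$.

\medskip

\emph{The remainder.} We have $\rho\le\re^{-\Lambda}$ and $D\ge2W\max\{y,2\delta\}$. So~\eqref{eq:Gper} gives, uniformly in $y$,
\[
|G^+_{n,m}|\le C\re^{-\Lambda|n-m|/2},\qquad\text{and}\qquad|G^+_{n,m}|\le\frac yD\,\re^{-\Lambda|n-m|/2}\quad\text{if $n-m$ is even}.
\]
The entry $(G^+UGUG^+)_{n,n+1}$ is the sum of the products $G^+_{n,i}U_{i,j}G_{j,k}U_{k,l}G^+_{l,n+1}$ over all indices with $|i-j|=|k-l|=1$. We claim that, for such indices,
\[
\int_0^\infty\big|G^+_{n,i}\,G_{j,k}\,G^+_{l,n+1}\big|\,\rd\nu\le C\re^{-\Lambda|n-i|/2}\,\re^{-\Lambda|n-l|/2}.
\]
If $j-k$ is odd, this follows from~\eqref{eq:Coulson}. If $j-k$ is even, then so is $i-l$, and one of the integers $n-i$ and $n+1-l$ is even. The corresponding entry of $G^+$ provides a factor $y/D$, and we conclude with $|G_{j,k}|\le1/y$ and $\int\rd\nu/D<\infty$. Summing over the indices proves~\eqref{eq:Q}.\qed

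\subsection{Proof of Proposition~\ref{prop:kappa}}\label{ssec:kappa}

We set $\Delta(x):=F(x)F(-x)-\omega^2$. With $s=\cosh\Lambda+y^2/(2ab)$, formula~\eqref{eq:F} reads
\begin{equation}\label{eq:Stieltjes}
F(x)=\mu\Big(2-\frac W{ab}\Big)-\int\frac{\rd\tau(s)}{s-x},
\end{equation}
for a non-zero positive measure $\tau$ on $(\cosh\Lambda,\infty)$. The function $F$ is continuous on the disc $|x|\le\cosh\Lambda$ and holomorphic inside. On the real diameter, it is strictly decreasing and strictly concave.

By~\eqref{eq:gap}, $\rd p:=\frac{4W\rho}{\mu D}\,\rd\nu$ is a probability measure, and
\begin{equation}\label{eq:Fp}
F(x)=\frac\mu W\left(\int_0^\infty\frac{2(\cosh\Lambda-x)}{1+\rho^2-2\rho x}\,\rd p-\frac{\delta^2}{ab}\right).
\end{equation}
For $x\ge0$, the bound $\rho<b/a$ gives $1+\rho^2+2\rho x<\frac{2b}a(\cosh\Lambda+x)$. Hence
\begin{equation}\label{eq:Fminus}
F(-x)>\frac\mu W\,\frac{a^2-\delta^2}{ab}>\frac{\mu W}{ab}>\omega\qquad(0\le x\le\cosh\Lambda).
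\end{equation}
At the point $x_1:=W^2/(ab)\in(1,\cosh\Lambda)$, we have $2(\cosh\Lambda-x_1)=2\delta^2/(ab)$ and $0<1+\rho^2-2\rho x_1<1$. So $F(x_1)>\mu\delta^2/(Wab)$, and~\eqref{eq:Fminus} gives $\Delta(x_1)>0$. On the other hand, $F(\cosh\Lambda)=-\mu\delta^2/(Wab)<0$, so $\Delta(\cosh\Lambda)<0$. Finally, for $0<x<\cosh\Lambda$,
\[
\Delta'(x)=F'(x)F(-x)-F(x)F'(-x)\le F(-x)\big(F'(x)-F'(-x)\big)<0 .
\]
So $\Delta$ has a unique zero $x_0=\cosh\kappa$ in $[0,\cosh\Lambda]$. This zero is simple, and $x_1<x_0<\cosh\Lambda$. Since $x_1=\cosh^2(\Lambda/2)>\cosh(\Lambda/2)$, we get $\kappa>\Lambda/2$. The bound $0<\beta<1$ follows from~\eqref{eq:Fminus}.

\medskip

Now let $\theta=0$ and $\mu\to\infty$. Since $\bt^+\in\cB$, we have $a,b,W\to1$ and $\delta\le1/\mu$, so $\Lambda\sim2\delta$. Using $D\ge y^2$ in~\eqref{eq:F}, we get $F(-x_0)\sim\mu$. Hence $\beta\sim\delta$ and $F(x_0)=\omega^2/F(-x_0)\sim\mu\delta^2$. Let $\zeta:=2ab(\cosh\Lambda-x_0)$, which lies in $(0,2\delta^2)$ because $x_0>x_1$. By~\eqref{eq:F}, \eqref{eq:gap} and the change of variable $y=\sqrt\zeta\,v$,
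\[
F(x_0)+\frac{\mu\delta^2}{Wab}=\frac8\pi\int_0^\infty\frac{\zeta\,\rd y}{(y^2+\zeta)D}=\frac{\sqrt\zeta}{W\delta}\,I,
\]
where
\[
I:=\frac2\pi\int_0^\infty\Big(1+\frac{\zeta v^2}{4W^2}\Big)^{-1/2}\Big(1+\frac{\zeta v^2}{4\delta^2}\Big)^{-1/2}\frac{\rd v}{1+v^2}.
\]
The left-hand side is equivalent to $2\mu\delta^2$, which tends to $0$, while $I$ is bounded away from $0$. So $\zeta/\delta^2\to0$, then $I\to1$, and $\sqrt\zeta\sim2\mu\delta^3$. As $\zeta\sim\Lambda^2-\kappa^2$, we conclude that $\kappa\sim2\delta$ and $\Lambda-\kappa\sim\mu^2\delta^5$.\qed

\subsection{Proof of Lemma~\ref{lem:Green}}

We first check that $\Delta$ has no other zeros.

\begin{lemma}\label{lem:zeros}
The only zeros of $\Delta$ in the disc $|x|\le\cosh\Lambda$ are $\pm x_0$.
\end{lemma}

\begin{proof}
The real case was treated above. Since $\Delta$ is even and real, we may assume that $\Rea x\ge0$ and $\Ima x>0$. From~\eqref{eq:Stieltjes} and~\eqref{eq:Fminus}, we get $\Rea F(-x)\ge F(0)>\omega$. If $\Rea x=0$, then $\Delta(x)=|F(-x)|^2-\omega^2>0$. If $\Rea x>0$, then
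\[
\Rea\big(F(-x)-F(x)\big)=2\Rea x\int\frac{s^2-|x|^2}{|s^2-x^2|^2}\,\rd\tau>0,
\]
and $|s+x|>|s-x|$ gives $0<\Ima F(-x)<-\Ima F(x)$. Therefore
\[
\Ima\Delta(x)=\Rea F(x)\Ima F(-x)+\Rea F(-x)\Ima F(x)\le\Rea F(-x)\big(\Ima F(-x)+\Ima F(x)\big)<0.\qedhere
\]
\end{proof}

\emph{The symbol.} For $\re^{-\Lambda}\le|z|\le\re^\Lambda$, let $x:=\frac12(z+z^{-1})$, so that $|x|\le\cosh\Lambda$. We have $\sum_n\rho^{|n|}z^n=D/(y^2+a^2+b^2-2abx)$. Thus $\sum_nk_nz^n$ converges absolutely on this closed annulus, and equals $\mu(2-\frac W{ab})-F(x)$. Moreover
\[
\lambda_n:=\mu\Big(2-\frac1{t_n^+}\Big)=\mu\Big(2-\frac W{ab}\Big)+(-1)^n\omega .
\]
So $\sL$ maps the sequence $(z^n)$ to $(F(x)z^n+\omega(-z)^n)$, and
\begin{equation}\label{eq:symbol}
\sL\Big[\big(F(-x)-(-1)^n\omega\big)z^n\Big]=\Delta(x)\,z^n .
\end{equation}

\emph{Positivity.} Write $\sL=\lambda(1-K)$, where $\lambda=\operatorname{diag}(\lambda_n)>0$ and $K_{n,m}=k_{n-m}/\lambda_n>0$. The $2$-periodic sequence $\varphi_n:=F(-1)-(-1)^n\omega$ is positive by~\eqref{eq:Fminus}. Taking $z=1$ in~\eqref{eq:symbol}, we get $\sL\varphi=\Delta(1)>0$. Hence $K\varphi\le q\varphi$ for some $q<1$, and $K$ is a contraction for the norm $\sup_n|w_n|/\varphi_n$. So $\sL$ is invertible on $\ell^\infty(\Z)$, with inverse $\cG=\sum_{j\ge0}K^j\lambda^{-1}$. This matrix is symmetric, has strictly positive entries, and satisfies $\cG_{n+2,m+2}=\cG_{n,m}$.

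\medskip

\emph{Asymptotics.} By~\eqref{eq:symbol} and the uniqueness of bounded solutions,
\[
\cG_{n,m}=\frac1{2\ri\pi}\oint_{|z|=1}\frac{F(-x)-(-1)^n\omega}{\Delta(x)}\,z^{n-m}\,\frac{\rd z}z .
\]
By symmetry, we may assume that $n\ge m$. We move the contour to the circle $|z|=\re^{-\Lambda}$. According to Lemma~\ref{lem:zeros}, $\Delta$ does not vanish on this circle, and we only cross the simple poles $z=\pm\re^{-\kappa}$. At both of them, $z\frac{\rd}{\rd z}\Delta(x)=|\Delta'(x_0)|\sinh\kappa$. The sum of the residues is
\[
\frac{\re^{-\kappa(n-m)}}{|\Delta'(x_0)|\sinh\kappa}\Big(F(-x_0)-(-1)^n\omega+(-1)^{n-m}F(x_0)-(-1)^m\omega\Big).
\]
Since $\omega=\beta F(-x_0)$ and $F(x_0)=\beta^2F(-x_0)$, this equals $c_0\phi_n\phi_m\re^{-\kappa(n-m)}$, with
\[
c_0:=\frac{F(-x_0)}{|\Delta'(x_0)|\sinh\kappa}>0 .
\]
On the circle $|z|=\re^{-\Lambda}$, the functions $F(\pm x)$ have absolutely convergent Fourier series. By Wiener's lemma, so do the two functions $(F(-x)\pm\omega)/\Delta(x)$. The remaining integral is $\re^{-\Lambda(n-m)}$ times the Fourier coefficient of index $m-n$ of one of them, which proves~\eqref{eq:Gasympt}. Finally, \eqref{eq:Gasympt} implies~\eqref{eq:Gbounds} for large $|n-m|$. The other values of $|n-m|$ are covered by strict positivity and periodicity.\qed

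\section{Kinks at positive temperature}\label{sec:kinks}

We now prove Proposition~\ref{prop:kink}, so $\theta>0$. Let $\cB_{\rm sym}$ be the set of $\bt\in\cB$ with $t_{-1-n}=t_n$, which is invariant under the map $\Phi$ of Section~\ref{ssec:Liouville}. We order it by $\bs\preceq_+\bt$ if $(-1)^ns_n\le(-1)^nt_n$ for all $n\ge0$.

\medskip

\emph{Step 1: $\Phi$ preserves $\preceq_+$.} For $\bt\in\cB_{\rm sym}$, the operator $T$ commutes with the reflection $j\mapsto-j$. Decomposing into even and odd functions, we find
\[
\forall n\ge0,\qquad t_nS_n(\bt)=\tfrac12\big(t_n'S_n(\bt')+t_n''S_n(\bt'')\big),
\]
where $\bt'=(\sqrt2t_0,t_1,t_2,\dots)$ and $\bt''=(0,t_1,t_2,\dots)$ are extended by $0$ for $n<0$. The claim follows from Lemma~\ref{lem:monotone}.

\medskip

\emph{Step 2: a local subsolution.} The map $\Phi$ preserves constant configurations, so it has a constant fixed point $t_*$. We have $1<t_*<1+2/\mu$, because $0<S_n<1$ on $\cB$ when $\theta>0$. By~\eqref{eq:ELper}, $\partial_Xe(t_*^2,0)=0$. The point $(t_*^2,0)$ does not minimize the convex function $e$, so $\partial_Ye(t_*^2,0)<0$. Let $D_*$, $k^*$ and $\sL_*$ be given by~\eqref{eq:Drho} and~\eqref{eq:L} with $a=b=t_*$. Adding the two expressions in~\eqref{eq:grad}, we obtain
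\[
\mu\Big(2-\frac1{t_*}\Big)<4\int_0^\infty\frac{\rd\nu}{D_*}=\sum_{n\in\Z}k_n^* .
\]
For $N$ large, the top eigenvalue of $(k^*_{n-m})_{0\le n,m\le N}$ therefore exceeds $\mu(2-1/t_*)$, as one sees by testing with a constant vector. Let $\chi$ be its positive eigenvector, extended by $0$, so that $(\sL_*\chi)_n<0$ for $0\le n\le N$. Set $s_n:=t_*+\eta(-1)^n\chi_n$.

The computation of the linear term in Section~\ref{ssec:expansion} remains valid at $t_*$. The remainder is $O(\eta^2)$, since $\int y^{-3}\rd\nu<\infty$. Hence
\[
(-1)^n\big(2S_n(\bs)-\mu(s_n-1)\big)=-\eta(\sL_*\chi)_n+O(\eta^2).
\]
We fix $\eta>0$ so small that $\bs\in\cB$ and $(-1)^n(\Phi(\bs)_n-s_n)>0$ for $0\le n\le N$.

\medskip

\emph{Step 3: conclusion.} For $j\ge0$, let $\bs^j\in\cB_{\rm sym}$ be defined by $s_n^j:=s_{n-2j}$ for $n\ge0$. By continuity of $\Phi$, for $j$ large enough we have $(-1)^n(\Phi(\bs^j)_n-s_n^j)>0$ for $2j\le n\le2j+N$. At the other sites $n\ge0$, we have $s_n^j=t_*$, and the non-strict inequality follows from $t_*\preceq_+\bs^j$ and Step~1. So $\bs^j\preceq_+\Phi(\bs^j)$.

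The iterates under $\Phi$ of the greatest element of $\cB_{\rm sym}$ decrease to a critical point $\bt\in\cB_{\rm sym}$, and they all stay above these $\bs^j$. Thus $t_{2j}\ge t_*+\eta\chi_0$ and $t_{2j+1}\le t_*$ for all large $j$. So~\eqref{eq:hyp} holds, and Theorem~\ref{th:main} shows that $\bt$ approaches $\bt^+$ at $+\infty$. Since $t_{-1-n}=t_n$ and $t^-_{-1-n}=t_n^+$, it approaches $\bt^-$ at $-\infty$.\qed

\end{document}
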